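\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A characterization of WDC sets in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact set in $\R^3$ is WDC (a sublevel set of a difference of convex functions at a weakly regular value) if and only if it is linearly locally contractible and its failure to be convex is controlled by a convex function. In every dimension, the second condition alone describes the closed sets whose distance function is DC up to an arbitrarily small relative error. As applications, compact WDC subsets of $\R^3$ form an $F_\sigma$ set and are preserved by DC isomorphisms. The characterization is false in $\R^d$ for each $d\ge4$.
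\end{abstract}

\maketitle

\section{Introduction}

This article takes up the work of Pokorn\'y and Zaj\'\i\v cek \cite{PZ1,PZ2,PZ3} on WDC sets and on the class $\D_d$ of closed sets $A\subset\R^d$ for which $d_A:=\dist(\cdot,A)$ is DC (a difference of two convex functions). We begin with the problem behind those papers and with what is known about it.

A set is WDC if it has a DC aura, that is, if it is the zero set of a nonnegative DC function whose subgradients stay away from zero as the set is approached from outside (Definition \ref{aura}). These sets were introduced by Pokorn\'y and Rataj \cite{PR}. They include the sets with positive reach, carry curvature measures and satisfy the kinematic formulas \cite{FPR}. However, the definition gives no way of recognizing them other than producing an aura. Pokorn\'y, Rataj and Zaj\'\i\v cek \cite{PRZ} asked for the structure of a general WDC set, and remarked that no geometric property seemed to characterize the class. They found characterizations among Lipschitz domains, among Lipschitz manifolds, and in the plane.

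The obvious candidate for an aura is $d_A$; see \cite[Question 2]{FPR}. In the plane this candidate works \cite{PZ1,PZ2}. It was deduced in \cite{PZ2} that compact WDC subsets of $\R^2$ form a Borel set in the Hausdorff metric, a fact needed for point processes of such sets. For $d\ge3$, only analyticity was obtained. The class $\D_2$ itself was completely described in \cite{PZ3}. All these planar results depend on describing a set by DC curves. We know of no published characterization of WDC sets for any $d\geq3$; the recent approximation theorem of Cohen-Steiner and Commaret \cite{CC} gives a necessary condition.

We will work with the following two properties.

\begin{definition}\label{main}
Let $\varnothing\neq A\subset\R^d$ be closed.
\begin{enumerate}
\item[(i)] $A$ is \emph{controlled} if there is a convex function $\Phi$ on $\R^d$ such that
\begin{equation}\label{ctrl}
d_A(\lambda a+(1-\lambda)b)\le\lambda\Phi(a)+(1-\lambda)\Phi(b)-\Phi(\lambda a+(1-\lambda)b)
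\end{equation}
for all $a,b\in A$ and $\lambda\in[0,1]$.
\item[(ii)] $A$ is \emph{linearly locally contractible} if for each $p\in A$ there are $C,r_0>0$ such that $A\cap B(a,r)$ is contractible in $A\cap B(a,Cr)$ whenever $a\in A$, $|a-p|<r_0$ and $0<r<r_0$.
\end{enumerate}
\end{definition}

For $\Phi=c|\cdot|^2$, inequality \eqref{ctrl} is a form of Federer's criterion for positive reach \cite[Theorem 4.18]{Fe}. The passage to a general $\Phi$ imitates the control functions of Vesel\'y and Zaj\'\i\v cek \cite{VZ}. Our main result (Theorem \ref{char}) states that
\begin{equation}\label{result}
\begin{gathered}
\text{a nonempty compact set in $\R^3$ is WDC if and only if}\\
\text{it is controlled and linearly locally contractible.}
\end{gathered}
\end{equation}
Among closed sets, the same two properties characterize the locally WDC ones. Some quantifier over convex functions is to be expected here, since a Lipschitz graph is locally WDC exactly when it is the graph of a DC function \cite{PRZ}.

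Sections 3 and 4 concern all dimensions. We show that $A$ is controlled if and only if $d_A$ can be approximated by DC functions with arbitrarily small relative error (Theorem \ref{gauge}). In particular, every locally WDC set has this property; we do not need to know whether $d_A$ itself is DC. We then give a general method of constructing auras (Theorem \ref{crit}). It shows, for every $d$, that a compact set with positive $\mu$-reach is WDC if and only if it is controlled (Theorem \ref{mu}).

The method rests on two observations. First, any continuous function of the rescaled local picture of a DC function can be approximated by DC functions. Second, most of these pictures are almost invariant in some direction. In $\R^3$ this leaves a problem on planar sets, which we solve by conformal mapping in Section 5. Functions of the local picture are familiar from the theory of tilings \cite{Ke}, and our aura is obtained by integrating along a flow, as in converse Lyapunov theorems \cite{Ma}.

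Applications are collected in Section 6. Compact WDC subsets of $\R^3$ form an $F_\sigma$ set (Theorem \ref{borel}), which settles the measurability problem of \cite{PZ2} for $d=3$. In $\R^3$, being WDC does not depend on the DC embedding (Theorem \ref{image}). Controlled sets are stable under DC isomorphisms and have, in every dimension, the connectivity properties that were proved for $\D_2$ in \cite{PZ3}. Finally, a knotted surface shows that \eqref{result} fails in $\R^d$ for each $d\ge4$ (Example \ref{knot}). For these $d$ we obtain neither a complete characterization nor Borel measurability.

\section{Preliminaries}

\subsection{Basic notation}
We write $B(x,r)$ for closed balls and $U(x,r)$ for open ones. The Clarke subdifferential $\partial f(x)$ of a locally Lipschitz function is the convex hull of the limits of $\nabla f(x_n)$ as $x_n\to x$. We use its sum rule, its chain rule along curves and Lebourg's mean value theorem \cite[Section 2.3]{Cl}.

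For nonempty closed sets, $Z_n\to Z$ means that $d_{Z_n}\to d_Z$ locally uniformly. Every sequence of closed sets meeting a fixed ball has a convergent subsequence. Statements of \cite{PRZ,PZ1,PZ3} are numbered as in the arXiv versions.

\subsection{DC functions}
A mapping is DC if its components are. The following facts are standard; see \cite{H}, \cite{VZ} or \cite[Section 2.2]{PZ3}. Locally DC functions are locally Lipschitz, include the $C^2$ functions, and are stable under sums, products, maxima and composition. A locally DC function on $\R^d$ is DC. A continuous selection of finitely many DC functions on $\R^d$ is DC. For closed $A\ne\varnothing$, the function $d_A$ is locally DC on $\R^d\setminus A$.

We call $F:\R^n\to\R^m$ an \emph{LDC mapping} if each component is a difference of two Lipschitz convex functions on $\R^n$. Real LDC functions form a vector lattice. Following \cite{VZ}, we say that $\chi$ \emph{controls} $F$ if $\chi+\langle e,F\rangle$ is convex whenever $|e|\le1$. Thus $F$ is LDC if and only if it is Lipschitz and is controlled by a Lipschitz function. The next lemma is a case of \cite[Proposition 4.1]{VZ}.

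\begin{lem}\label{comp}
Let $\chi$ control $F:\R^n\to\R^m$ and let $\psi$ control $G:\R^m\to\R^k$. If $G$ and $\psi$ are $L$-Lipschitz, then $\psi\circ F+2L\chi$ controls $G\circ F$. In particular, compositions of LDC mappings are LDC.
\end{lem}

\begin{proof}
For $|e|\le1$, the function $\psi+\langle e,G\rangle$ is a supremum of $2L$-Lipschitz affine functions $\ell$. Each function $\ell\circ F+2L\chi$ is convex, and hence so is their supremum.
\end{proof}

\begin{lem}\label{flow}
Let $f:\R^d\to\R$ and $W:\R^d\to\R^d$ be LDC, let $\Theta_t$ be the flow of $W$, and let $\tau>0$. Then $h:=\int_0^\tau f\circ\Theta_t\,dt$ is LDC.
\end{lem}

\begin{proof}
Choose $L$ and $\psi$ such that $\psi$ controls both $f$ and $W$, and $f,W,\psi$ are $L$-Lipschitz. For $N\in\mathbb N$ put $\delta:=\tau/N$, $F_0:=\id$, $\chi_0:=0$ and
\[
F_{j+1}:=F_j+\delta\,W\circ F_j,\qquad \chi_{j+1}:=\chi_j+\delta(\psi\circ F_j+2L\chi_j),\qquad 0\le j<N.
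\]
By Lemma \ref{comp}, $\chi_j$ controls $F_j$, and $\chi_N$ controls $h_N:=\delta\sum_{j<N}f\circ F_j$. We have $\Lip F_j\le e^{L\tau}$ and
\[
\Lip\chi_{j+1}\le(1+2L\delta)\Lip\chi_j+\delta Le^{L\tau}.
\]
So $\Lip h_N\le L\tau e^{L\tau}$ and $\Lip\chi_N\le L\tau e^{3L\tau}$. By the convergence of Euler's method, $h_N\to h$ pointwise as $N\to\infty$. A subsequence of the functions $\chi_N-\chi_N(0)$ converges to a Lipschitz function, and this function controls $h$.
\end{proof}

We also need the semismoothness of DC functions (cf.\ \cite{Mi}).

\begin{lem}\label{euler}
If $u$ is DC on $\R^d$ and $u(a)=0$, then
\[
\sup_{\xi\in\partial u(x)}|u(x)-\langle\xi,x-a\rangle|=o(|x-a|)\quad\text{as }x\to a.
\]
\end{lem}

\begin{proof}
By the sum rule we may assume that $u$ is convex. Let $x_n\to a$ and $\xi_n\in\partial u(x_n)$. Along a subsequence, $\xi_n\to\xi\in\partial u(a)$, and then
\[
0\le\langle\xi_n,x_n-a\rangle-u(x_n)\le\langle\xi_n-\xi,x_n-a\rangle=o(|x_n-a|).\qedhere
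\]
\end{proof}

\subsection{Known results concerning WDC sets}

\begin{definition}\label{aura}
Let $u\ge0$ be locally Lipschitz on an open set $U$. Then $0$ is a \emph{weakly regular value} of $u$ if $\liminf|\xi_n|>0$ whenever $x_n\to x\in U$, $u(x_n)>0=u(x)$ and $\xi_n\in\partial u(x_n)$. If moreover $u$ is DC and $u^{-1}(0)=A\cap U$, then $u$ is a \emph{DC aura for $A$ in $U$}. A set is \emph{WDC} if it has a DC aura in $\R^d$. It is \emph{locally WDC} if near each of its points it agrees with a WDC set.
\end{definition}

\begin{prop}\label{known}
Let $\varnothing\ne A\subset\R^d$ be closed.
\begin{enumerate}
\item[(i)] $A$ is locally WDC if and only if it has a DC aura in some ball around each of its points.
\item[(ii)] If $A$ is locally WDC and $p\in A$, then there are an open ball $U\ni p$, a DC aura $u$ for $A$ in $U$, constants $c,L>0$, a continuous $R:U\to A$ and a smooth $V:U\setminus A\to B(0,1)$ such that
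\[
c|R(x)-x|\le u(x)\le Ld_A(x)\quad(x\in U),
\]
\[
\langle\xi,V(x)\rangle\ge c\quad(x\in U\setminus A,\ \xi\in\partial u(x)).
\]
\end{enumerate}
\end{prop}

Part (i) is \cite[Proposition 2.15]{PRZ}. Part (ii) follows from \cite[Remark 2.12(v), Proposition 2.16 and Lemma 3.1]{PRZ}; the field $V$ is constructed at the beginning of the proof of that lemma.

The next fact is also standard.

\begin{lem}\label{llc}
A closed set $A\ne\varnothing$ is linearly locally contractible if and only if for each $p\in A$ there are an open set $U\ni p$, a constant $C$ and a continuous $R:U\to A$ such that
\begin{equation}\label{retr}
|R(x)-x|\le Cd_A(x),\qquad x\in U.
\end{equation}
\end{lem}

\begin{proof}
Given $R$, the homotopy $R((1-t)x+ta)$ contracts $A\cap B(a,r)$ in $A\cap B(a,(C+1)r)$.

Conversely, cover $\R^d\setminus A$ by a locally finite family of balls $U(x_i,d_A(x_i)/4)$ whose multiplicity is bounded in terms of $d$. Keep only the balls meeting a small neighbourhood $U$ of $p$. A partition of unity maps $U\setminus A$ to their nerve. Send the vertex $i$ to a point of $A$ nearest to $x_i$. The numbers $d_A(x_i)$ are comparable for the vertices of any one simplex. So, if $U$ is small enough, linear local contractibility extends this map over the successive skeleta in such a way that each $k$-simplex with a vertex $i$ goes into $A\cap B(x_i,C_kd_A(x_i))$. Let $R$ be the composite map on $U\setminus A$ and the identity on $U\cap A$. Then \eqref{retr} holds, and it gives continuity at the points of $A$.
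\end{proof}

\section{Controlled sets are the sets with almost DC distance function}

\begin{lem}\label{envelope}
Let $A\subset\R^d$ be controlled and let $A_r:=A\cap B(0,r)\neq\varnothing$. Then there is an LDC function $f$ such that $f\ge d_A$ on $\R^d$ and $f=0$ on $A_r$.
\end{lem}

\begin{proof}
Changing $\Phi$ outside $B(0,3r)$, we obtain an $L$-Lipschitz convex function $\Phi$ satisfying \eqref{ctrl} for $a,b\in A\cap B(0,3r)$. For a convex combination $m=\sum_{i=1}^k\lambda_ia_i$ of points of $A_r$, put $J:=\sum\lambda_i\Phi(a_i)-\Phi(m)$. We claim that
\begin{equation}\label{multi}
d_A(m)\le(1+2L)^{k-1}J.
\end{equation}
This is trivial for $k=1$. For $k>1$ write $m=\lambda m'+(1-\lambda)a_k$, where $m'$ is a convex combination of $a_1,\dots,a_{k-1}$, with the corresponding number $J'$. Then $J=\lambda J'+J''$, where
\[
J'':=\lambda\Phi(m')+(1-\lambda)\Phi(a_k)-\Phi(m)\ge0.
\]
Let $a\in A$ be nearest to $m'$; then $|a|\le3r$. Using \eqref{ctrl} for $a$ and $a_k$, we get
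\[
d_A(m)\le\lambda d_A(m')+d_A(\lambda a+(1-\lambda)a_k)\le(1+2L)\lambda d_A(m')+J''.
\]
So \eqref{multi} follows by induction.

Put $K:=(1+2L)^{d+1}$ and $\Psi:=K\Phi$, and let $S\subset\R^{d+1}$ be the convex hull of the graph of $\Psi|_{A_r}$. By Carath\'eodory's theorem and \eqref{multi}, $t\ge\Psi(m)+d_A(m)$ for each $(m,t)\in S$. The function
\[
g(x):=\inf\{t+(KL+1)|x-m|:\ (m,t)\in S\}
\]
is convex and Lipschitz. Since $\Psi+d_A$ is $(KL+1)$-Lipschitz, $g\ge\Psi+d_A$ on $\R^d$. Clearly $g\le\Psi$ on $A_r$. Thus $f:=g-\Psi$ works.
\end{proof}

\begin{thm}\label{gauge}
For a closed set $\varnothing\ne A\subset\R^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is controlled.
\item[(ii)] For each $\ep>0$ there is a DC function $f$ on $\R^d$ with $d_A\le f\le(1+\ep)d_A$.
\item[(iii)] There is a DC function $f\ge d_A$ on $\R^d$ which vanishes on $A$.
\item[(iv)] Each point of $A$ has an open neighbourhood $U$ with a locally DC function $f\ge d_A$ on $U$ which vanishes on $A\cap U$.
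\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) and fix $p\in A$. Take $f$ from Lemma \ref{envelope} with $r>|p|$, and let $L:=\Lip f$. For a finite $\eta$-net $N$ of $B(0,1)$, the function
\[
u(x):=\min_{z\in N}\big(f(x)|z|+f(x+f(x)z)\big)
\]
is DC, and $u\ge d_A$ by the triangle inequality. Let $x$ be close to $p$ and let $a\in A$ be nearest to $x$. Then $f(a)=0$, so $|a-x|\le f(x)\le Ld_A(x)$. Hence there is $z\in N$ with $|x+f(x)z-a|\le\eta f(x)$, and
\[
u(x)\le d_A(x)+(1+L)\eta f(x)\le\big(1+L(1+L)\eta\big)d_A(x).
\]
So the inequalities in (ii) can be achieved near each point of $A$. On $\R^d\setminus A$ we can use $d_A$ itself. A smooth locally finite partition of unity now gives (ii).

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious, and a partition of unity gives (iv)$\Rightarrow$(iii) in the same way. Finally, assume (iii) and write $f=g-\Phi$ with $g,\Phi$ convex. Since $g=\Phi$ on $A$, for $a,b\in A$ and $m=\lambda a+(1-\lambda)b$ we have
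\[
d_A(m)\le g(m)-\Phi(m)\le\lambda\Phi(a)+(1-\lambda)\Phi(b)-\Phi(m).\qedhere
\]
\end{proof}

\begin{cor}\label{necessary}
Every nonempty set in $\D_d$ is controlled. Every nonempty closed locally WDC set in $\R^d$ is controlled and linearly locally contractible.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{gauge}. For the second, use Proposition \ref{known}(ii): the function $u/c$ satisfies condition (iv) of Theorem \ref{gauge}, and $R$ satisfies \eqref{retr}.
\end{proof}

\begin{remark}
In the plane, the controlled sets are exactly the nonempty $\D_2$ sets. Indeed, the necessity part of \cite[Theorem 4.11]{PZ3} uses the hypothesis $A\in\D_2$ only through \cite[Proposition 4.7]{PZ1} and \cite[Lemma 4.3]{PZ3}. The proofs of both remain valid when $d_A$ is replaced by the function $f$ from (iii). The sufficiency part of the same theorem then gives $A\in\D_2$. This remark is not used below.
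\end{remark}

\section{Construction of DC auras}

In this section $d$ is arbitrary, $f:\R^d\to[0,\infty)$ is an $L$-Lipschitz LDC function, and $\varnothing\ne Q\subset f^{-1}(0)$ is compact.

Let $\X$ be the set of all $L$-Lipschitz functions $\vf:\R^d\to[0,\infty)$ with $\vf(0)=1$. With locally uniform convergence, it is a compact metrizable space. If $\vf\ge0$ is $L$-Lipschitz and $\vf(y)>0$, we define the rescaling $\vf_y\in\X$ by
\[
\vf_y(z):=\frac{\vf(y+\vf(y)z)}{\vf(y)}.
\]
It depends continuously on $(\vf,y)$, and
\begin{equation}\label{cocycle}
(\vf_y)_z=\vf_{y+\vf(y)z}\qquad\text{whenever }\vf_y(z)>0.
\end{equation}

Denote by $\K=\K(f,Q)$ the set of all $\vf\in\X$ with the following two properties:
\begin{enumerate}
\item[(a)] $\vf=\lim f_{x_n}$ for some points $x_n$ with $f(x_n)>0$ and $d_Q(x_n)\to0$;
\item[(b)] there is a unit vector $e$ such that $\vf(z+te)=\vf(z)$ for all $z\in\R^d$, $t\in\R$.
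\end{enumerate}
The set $\K$ is compact, possibly empty. By \eqref{cocycle}, $\vf_y\in\K$ whenever $\vf\in\K$ and $\vf(y)>0$.

\begin{lem}\label{cyl}
Let $a\in Q$ and let $\mathcal U\supset\K$ be open in $\X$. Then there is $\eta>0$ such that $f_x\in\mathcal U$ whenever $|x-a|<\eta$ and $0<f(x)<\eta|x-a|$.
\end{lem}

\begin{proof}
Otherwise there are $x_n\to a$ with $0<f(x_n)=o(|x_n-a|)$ such that $f_{x_n}\to\vf\notin\K$ and $(x_n-a)/|x_n-a|\to e$. Fix $z$ and $t$. By Lebourg's theorem,
\[
f_{x_n}(z+te)-f_{x_n}(z)=t\langle\xi_n,e\rangle,
\]
where $\xi_n\in\partial f(y_n)$ and $|y_n-x_n|=O(f(x_n))$. Then $y_n\to a$, $(y_n-a)/|y_n-a|\to e$ and $f(y_n)=o(|y_n-a|)$. Lemma \ref{euler} gives $\langle\xi_n,e\rangle\to0$. So $\vf$ satisfies (b), and $\vf\in\K$, a contradiction.
\end{proof}

\begin{lem}\label{sample}
Let $\mathcal V$ be the set of all $H\in C(\X)$ for which the function $x\mapsto f(x)H(f_x)$, extended by zero to $f^{-1}(0)$, is LDC. Then $\mathcal V$ is dense in $C(\X)$.
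\end{lem}

\begin{proof}
Since $f\ge0$, the set $\mathcal V$ is a vector lattice. For the evaluation $H(\vf)=\vf(z)$, the function in question is $x\mapsto f(x+f(x)z)$, which is LDC by Lemma \ref{comp}. So $\mathcal V$ separates points and contains the constants (take $z=0$). Now apply the lattice form of the Stone--Weierstrass theorem.
\end{proof}

\begin{definition}
Let $\nu:\K\to B(0,1)$ be continuous. A \emph{trajectory} of $\vf\in\K$ is a $C^1$ curve $\gamma:[0,\infty)\to\{\vf>0\}$ such that
\[
\gamma(0)=0,\qquad\gamma'(t)=\vf(\gamma(t))\,\nu(\vf_{\gamma(t)}).
\]
We call $\nu$ an \emph{escaping field} if $\vf\circ\gamma$ is unbounded for every $\vf\in\K$ and every trajectory $\gamma$ of $\vf$.
\end{definition}

\begin{lem}\label{time}
If $\nu$ is an escaping field, then there is $\tau>0$ such that $\vf(\gamma(\tau))\ge3$ for every $\vf\in\K$ and every trajectory $\gamma$ of $\vf$.
\end{lem}

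\begin{proof}
The function $\log(\vf\circ\gamma)$ is $L$-Lipschitz and vanishes at $0$. So, by the Arzel\`a--Ascoli theorem, the pairs $(\vf,\gamma)$ form a compact set under locally uniform convergence. Hence there is $\tau_0>0$ such that $\max_{[0,\tau_0]}\vf\circ\gamma>2$ for all of them.

By \eqref{cocycle}, the curve $s\mapsto(\gamma(t+s)-\gamma(t))/\vf(\gamma(t))$ is a trajectory of $\vf_{\gamma(t)}$. We thus find $0=t_0<t_1<\cdots$ with $t_{j+1}-t_j\le\tau_0$ and $\vf(\gamma(t_j))\ge2^j$. Necessarily $t_j\to\infty$. It follows that $\vf(\gamma(t))\ge2^{t/\tau_0-1}e^{-L\tau_0}$ for all $t\ge0$.
\end{proof}

The following theorem is our main tool.

\begin{thm}\label{crit}
Suppose that $\K(f,Q)$ admits an escaping field. Then there are a DC function $u:\R^d\to[0,\infty)$ with $u^{-1}(0)=f^{-1}(0)$, an open set $O\supset Q$ and $c>0$ such that $|\xi|\ge c$ whenever $x\in O$, $u(x)>0$ and $\xi\in\partial u(x)$.
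\end{thm}

\begin{proof}
The proof has three steps.

I) Take $\tau$ from Lemma \ref{time}, and extend the escaping field to a continuous $\nu:\X\to B(0,1)$. By Lemma \ref{sample} there are $\nu_k:\X\to\R^d$ with components in $\mathcal V$ and $|\nu_k-\nu|\le1/k$. The vector fields
\[
W_k(x):=f(x)\nu_k(f_x),
\]
extended by zero to $f^{-1}(0)$, are LDC and satisfy $|W_k|\le2f$. Their flows $\Theta^k_t$ therefore satisfy
\begin{equation}\label{gronwall}
e^{-2Lt}f\le f\circ\Theta^k_t\le e^{2Lt}f,\qquad t\ge0.
\end{equation}
We claim that there are $k$ and an open set $\mathcal U\supset\K$ in $\X$ such that
\begin{equation}\label{double}
f(\Theta^k_\tau(x))\ge2f(x)\qquad\text{whenever }f(x)>0\text{ and }f_x\in\mathcal U.
\end{equation}
If $\K=\varnothing$, take $\mathcal U=\varnothing$. Otherwise, suppose that the claim fails. Then, for each $k$, the inequality in \eqref{double} is violated at a point $x_k$ such that $\vf^k:=f_{x_k}$ is within $1/k$ of $\K$. By \eqref{cocycle}, the curves $\gamma_k(t):=(\Theta_t^k(x_k)-x_k)/f(x_k)$ satisfy
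\[
\gamma_k(0)=0,\qquad\gamma_k'(t)=\vf^k(\gamma_k(t))\,\nu_k\big((\vf^k)_{\gamma_k(t)}\big),
\]
and $e^{-2Lt}\le\vf^k(\gamma_k(t))\le e^{2Lt}$. Along a subsequence, $\vf^k\to\vf\in\K$, and $\gamma_k$ converges locally uniformly to a trajectory $\gamma$ of $\vf$. Since $\vf^k(\gamma_k(\tau))<2$, we get $\vf(\gamma(\tau))\le2$. This contradicts the choice of $\tau$.

II) Fix $k$ and $\mathcal U$ as in \eqref{double}, and drop the index $k$. By Lemma \ref{flow}, the function $h:=\int_0^\tau f\circ\Theta_t\,dt$ is DC. By \eqref{gronwall}, it has the same zeros as $f$, and $h\ge c_0f$ for some $c_0>0$. Differentiating $h(\Theta_s(x))=\int_s^{s+\tau}f(\Theta_t(x))\,dt$ at $s=0$, we obtain
\[
\langle\xi,W(x)\rangle=f(\Theta_\tau(x))-f(x)
\]
whenever $h$ is differentiable at $x$ and $\xi=\nabla h(x)$. Since $W$ and the right-hand side are continuous, the identity holds for all $x$ and all $\xi\in\partial h(x)$. Together with \eqref{double} and $|W|\le2f$, it gives
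\begin{equation}\label{half}
|\xi|\ge\tfrac12\qquad\text{whenever }f(x)>0,\ f_x\in\mathcal U\text{ and }\xi\in\partial h(x).
\end{equation}

III) It remains to deal with the set $N:=\{x: f(x)>0,\ f_x\notin\mathcal U\}$. For $a\in Q$, let $\eta_a$ be given by Lemma \ref{cyl}. If $b\in Q$ and $0<|b-a|<\eta_a$, then $|x-a|<\eta_a$ and $f(x)<\eta_a|x-a|$ for all $x$ near $b$. So $b\notin\overline N$. By compactness of $Q$, the set $E:=Q\cap\overline N$ is finite. If $E=\varnothing$, then $u:=h$ works. Otherwise put
\[
\ep:=c_0\min_{a\in E}\eta_a,\qquad u:=\min(h,\ep\, d_E).
\]
This is a DC function with the same zeros as $f$.

A point of $Q\setminus E$ has a neighbourhood which misses $N$ and on which $u=h$. There \eqref{half} applies. Now let $a\in E$, let $x$ be close to $a$ with $u(x)>0$, and let $\xi\in\partial u(x)$. If $h(x)<\ep|x-a|$, then $u=h$ near $x$ and $f(x)<\eta_a|x-a|$. So $|\xi|\ge1/2$ by \eqref{half}. If $h(x)\ge\ep|x-a|$, then $u(x)=\ep|x-a|$. In this case Lemma \ref{euler}, applied to $u$, gives $|\xi|\ge\ep/2$ provided that $x$ is close enough to $a$.
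\end{proof}

Now let $A$ be controlled and let $\varnothing\ne Q\subset A$ be compact. Take $r$ with $Q\subset U(0,r)$, take $f$ from Lemma \ref{envelope}, and write $\K(A,Q):=\K(f,Q)$. Theorem \ref{crit} with $Q=\{a\}$ or $Q=A$, together with Proposition \ref{known}(i), gives the following.

\begin{cor}\label{critA}
Let $A$ be controlled. If $\K(A,\{a\})$ admits an escaping field for each $a\in A$, then $A$ is locally WDC. If $A$ is compact and $\K(A,A)$ admits an escaping field, then $A$ is WDC.
\end{cor}

For $\vf\in\K(A,Q)$ put $Z(\vf):=\vf^{-1}(0)$. Clearly $Z(\vf_y)=(Z(\vf)-y)/\vf(y)$.

\begin{lem}\label{zero}
If $\vf=\lim f_{x_n}\in\K(A,Q)$ as in (a), then
\[
Z_n:=\frac{A-x_n}{f(x_n)}\to Z(\vf)\qquad\text{and}\qquad d_{Z(\vf)}\le\vf\le Ld_{Z(\vf)}.
\]
Moreover, $Z(\vf^n)\to Z(\vf)$ whenever $\vf^n\to\vf$ in $\K(A,Q)$.
\end{lem}

\begin{proof}
Near $Q$ we have $d_A\le f\le Ld_A$. So $d_{Z_n}\le f_{x_n}\le Ld_{Z_n}$ on any given ball for large $n$. In particular, $d_{Z_n}(0)\le1$. Each subsequential limit $Z$ of $(Z_n)$ satisfies $d_Z\le\vf\le Ld_Z$, and hence $Z=Z(\vf)$. The same argument proves the last assertion.
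\end{proof}

Our first application holds in all dimensions. For compact $A$, its hypothesis means that $A$ has positive $\mu$-reach for some $\mu>0$, in the sense of \cite{CCL}.

\begin{thm}\label{mu}
Let $\varnothing\ne A\subset\R^d$ be closed and let $0$ be a weakly regular value of $d_A$. Then $A$ is locally WDC if and only if it is controlled. If $A$ is compact and controlled, then it is WDC.
\end{thm}

\begin{proof}
By Corollaries \ref{necessary} and \ref{critA}, it suffices to find an escaping field on $\K=\K(A,Q)$, where $A$ is controlled and $Q\subset A$ is compact. There is $\mu>0$ such that $\partial d_A(x)$ misses $U(0,\mu)$ for all $x\notin A$ near $Q$.

For each closed $Z\neq\varnothing$, the function $q_Z:=(|\cdot|^2-d_Z^2)/2$ is convex, and
\[
\partial q_Z(y)=y-d_Z(y)\,\partial d_Z(y),\qquad y\notin Z.
\]
Recall that when finite convex functions converge, so do the graphs of their subdifferentials. By Lemma \ref{zero}, the compact convex set $S(\vf):=\partial d_{Z(\vf)}(0)\subset B(0,1)$ therefore misses $U(0,\mu)$, and the map $S$ has closed graph on $\K$. A partition of unity gives a continuous $\nu:\K\to B(0,1)$ with $\langle\xi,\nu(\vf)\rangle\ge\mu/2$ for all $\xi\in S(\vf)$.

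Let $\gamma$ be a trajectory of $\vf$ and put $Z:=Z(\vf)$. Since $S(\vf_y)=\partial d_Z(y)$, we have
\[
(d_Z\circ\gamma)'\ge\tfrac\mu2\,\vf\circ\gamma\ge\tfrac\mu2\,d_Z\circ\gamma\quad\text{a.e.}
\]
So $\vf\circ\gamma\ge d_Z\circ\gamma\to\infty$.
\end{proof}

\section{Complete characterization of WDC sets in $\R^3$}

For $d=3$, the sets $Z(\vf)$ are cylinders over planar sets. The distance function of such a planar set can have critical points, as it does for a U-shaped arc. We will therefore move away from the set along hyperbolic geodesics.

For $C\ge1$, let $\cP_C$ be the system of all nonempty closed sets $P\subset\C$ such that
\begin{enumerate}
\item[(P1)] any $p,q\in P$ lie in a compact connected subset of $P$ of diameter at most $C|p-q|$;
\item[(P2)] all components of $\C\setminus P$ are unbounded.
\end{enumerate}
Let $\widehat P$ be the closure of $P$ in the sphere $\widehat\C$, and let $\DD$ be the open unit disc. If $P\in\cP_C$ is not a singleton, then each component $D$ of $\widehat\C\setminus\widehat P$ is conformally equivalent to $\DD$ and carries the hyperbolic metric.

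If $P$ is also bounded, there is only one such $D$, and it contains $\infty$. The geodesics through $\infty$ are then the gradient lines of the Green function
\begin{equation}\label{green}
G(z)=\int\log|z-p|\,d\mu(p)+\text{const},
\end{equation}
where $\mu$ is the equilibrium probability measure of $P$. This function has no critical points in $\C\setminus P$.

Besides Koebe's distortion theorem and Carath\'eodory's kernel theorem \cite[Chapter 1]{Po}, we use two classical results.
\begin{enumerate}
\item[(F1)] (A case of \cite[Corollary 4.18]{Po}.) There is an absolute constant $K_0\ge1$ with the following property. If $\psi:\DD\to\C$ is univalent, $\psi(0)=0$, and $\psi$ omits a point of $B(0,2)$, then each open semicircle of $\partial\DD$ contains the endpoint of a radius whose image has length at most $K_0$.
\item[(F2)] (Janiszewski's theorem, \cite[Section 1.1]{Po}.) If two closed subsets of $\widehat\C$ have connected intersection and neither separates $x$ from $y$, then their union does not separate $x$ from $y$.
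\end{enumerate}

The next lemma is a variant of known facts on John domains \cite{GHM,NV}.

\begin{lem}\label{john}
Put $K:=4K_0(C+1)$. Let $P\in\cP_C$ be different from a singleton, and let $x\in\C$ and $y$ lie in one component $D$ of $\widehat\C\setminus\widehat P$. If $P$ is bounded, assume that $y=\infty$. Then each $z\in\C$ on the hyperbolic segment from $x$ to $y$ satisfies
\[
\min(|x-z|,|y-z|)\le Kd_P(z).
\]
\end{lem}

\begin{proof}
We may assume that $z=0$, $d_P(0)=1$ and $x,y\ne0$. Choose a conformal map $\omega:\DD\to D$ with $\omega(0)=0$, $\omega(-s)=x$ and $\omega(t)=y$, where $s,t\in(0,1)$.

Suppose first that $P\subset U(0,2K_0)$. Then $y=\infty$ and $G(x)\le G(0)$. By \eqref{green}, $\log d_P(x)\le\log 2K_0$. So $|x|\le4K_0\le K$.

Otherwise choose $b\in P$ with $|b|\ge2K_0$, and put $m(w):=w/(1-w/b)$. The map $m\circ\omega$ is univalent with values in $\C$. It omits $m(p)\in B(0,2)$, where $p\in P$ and $|p|=1$. Apply (F1) to the upper and to the lower semicircle, and note that $|m^{-1}|\le2K_0$ on $B(0,K_0)$. We obtain two radii whose images under $\omega$ lie in $B(0,2K_0)$ and end at points $p_+,p_-\in P$. Let $\sigma$ be the union of these images with $\{p_+,p_-\}$. By (P1), $p_+$ and $p_-$ lie in a compact connected set $E\subset P$ of diameter at most $4CK_0$. Thus $\sigma\cup E\subset B(0,K)$.

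If $|x|,|y|>K$, then neither $\sigma\cup E$ nor $\widehat P$ separates $x$ from $y$. The intersection of these two sets is $E$. By (F2), $x$ and $y$ can be joined in $D\setminus\sigma$. This is impossible, since the two radii separate $-s$ from $t$ in $\DD$.
\end{proof}

\begin{prop}\label{plane}
To each $P\in\cP_C$ one can assign a smooth unit vector field $v_P$ on $\C\setminus P$ with the following properties.
\begin{enumerate}
\item[(i)] The assignment commutes with all similarities of the plane.
\item[(ii)] Each integral curve of $v_P$ exists for all positive times, and $d_P\to\infty$ along it.
\item[(iii)] If $P_n,P\in\cP_C$, $P_n\to P$ and $x\notin P$, then $v_{P_n}(x)\to v_P(x)$.
\item[(iv)] On a component of $\C\setminus P$ which is a half-plane, $v_P$ is the inner normal.
\end{enumerate}
\end{prop}

\begin{proof}
I) For each $x\in\C\setminus P$ we define a curve $\Gamma_x$ from $x$ to $\infty$ such that
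\begin{equation}\label{ray}
|x-z|\le Kd_P(z),\qquad z\in\Gamma_x.
\end{equation}
The vector $v_P(x)$ will be its initial direction.

If $P=\{p\}$, let $\Gamma_x$ be the half-line pointing away from $p$. If $P$ is any other bounded set, let $\Gamma_x$ be the hyperbolic segment from $x$ to $\infty$. Then $v_P=\nabla G/|\nabla G|$, and \eqref{ray} holds by Lemma \ref{john}.

Let $P$ be unbounded, let $D$ be the component of $\C\setminus P$ containing $x$, and let $\omega:\DD\to D$ be conformal with $\omega(0)=x$. The image of a radius tends to $\infty$ if and only if it satisfies \eqref{ray}. Indeed, one implication follows from Lemma \ref{john}. For the other, note that the image leaves every compact subset of $D$, while \eqref{ray} gives $d_P(z)\ge d_P(x)/(K+1)$ along it. We show that there is exactly one such radius.

By (P2) there are $y_n\in D$ with $y_n\to\infty$. We may assume that $\omega^{-1}(y_n)\to\zeta\in\partial\DD$. Apply Lemma \ref{john} to $x$ and $y_n$ and let $n\to\infty$. This gives \eqref{ray} for the radius ending at $\zeta$.

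Suppose that the images of two different radii tend to $\infty$. Together with $\infty$, they form a Jordan curve $J$ which misses the connected set $P$. So one component $\Omega$ of $\widehat\C\setminus J$ misses $\widehat P$. Since $x\in\partial\Omega$, we have $\Omega\subset D$. Hence $\Omega$ is the image of one of the two sectors cut out by the radii. As $\overline\Omega\cap\widehat P=\{\infty\}$, the map $\omega$ tends to $\infty$ at each point of the open circular arc bounding that sector. For $p\in P$, the holomorphic function $1/(\omega-p)$ then tends to zero on this arc. By the reflection principle it vanishes identically, which is absurd.

Let $\Gamma_x$ be the image of the unique radius just found. Choose a conformal map $g$ of the upper half-plane onto $D$ such that $\Gamma_x=\{g(it):t\ge1\}$. For fixed $w$ in the half-plane, the hyperbolic distance between $w+it$ and $it$ is bounded as $t\to\infty$. By Koebe's theorem and \eqref{ray}, $d_P(g(w+it))\to\infty$. So $\Gamma_{g(w)}=\{g(w+it):t\ge0\}$ and
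\[
v_P(g(w))=ig'(w)/|g'(w)|.
\]

In all cases, $v_P$ is smooth and the curves $\Gamma_x$ are its integral curves. Properties (i) and (iv) follow from the construction, and (ii) follows from \eqref{ray}.

II) We prove (iii), assuming that $x=0$. If $P$ is bounded, then the connected sets $P_n$ are eventually contained in a fixed disc. So in all cases $\widehat P_n\to\widehat P$ in the Hausdorff metric of the sphere.

Let $P=\{p\}$. By \eqref{green}, $v_{P_n}(0)$ is the direction of $-\int q|q|^{-2}\,d\mu_n(q)$, where $\mu_n$ is a probability measure on $P_n$. (This also holds if $P_n$ is a singleton.) These vectors tend to $-p|p|^{-2}$, as required.

If $P$ is not a singleton, then neither is $P_n$ for large $n$. Let $D_n$ and $D$ be the components of $\widehat\C\setminus\widehat P_n$ and $\widehat\C\setminus\widehat P$ containing $0$. Each compact subset of $D$ lies in $D_n$ for large $n$, and each point of $\partial D$ is a limit of points of $\partial D_n$. Thus $D_n\to D$ in the sense of kernel convergence.

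Normalize the conformal maps $\omega_n:\DD\to D_n$ and $\omega:\DD\to D$ so that they fix $0$ and the corresponding curves $\Gamma_0$ are $\omega_n([0,\rho_n))$ and $\omega([0,\rho))$. Here $0<\rho_n\le1$, and $\omega_n(\rho_n)=\infty$ if $\rho_n<1$; the same holds for $\rho$. Apply the kernel theorem, after composing with a convergent sequence of M\"obius maps which send a point of $P_n$ to $\infty$. It shows that each subsequence has a further subsequence along which
\[
\omega_n(w)\to\omega(\zeta w)
\]
locally uniformly in the spherical metric, for some $\zeta\in\partial\DD$. Since $v_{P_n}(0)$ and $v_P(0)$ are the directions of $\omega_n'(0)$ and $\omega'(0)$, it is enough to show that $\zeta=1$.

If $P$ is bounded, then $\infty\in D$ and $\rho_n=\omega_n^{-1}(\infty)\to\bar\zeta\rho$. So $\zeta=1$. If $P$ is unbounded, then $\omega$ omits $\infty$, and hence $\rho_n\to1$. Passing to the limit in \eqref{ray}, we get $|\omega(\zeta t)|\le Kd_P(\omega(\zeta t))$ for $0\le t<1$. So $\zeta=1$ by the uniqueness proved in step I).
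\end{proof}

Let $\mathcal Z_C$ be the system of all limits $Z=\lim Z_n$ of closed sets in $\R^d$ with the following property: for each $\rho>0$ and all large $n$, there is a continuous $R_n:B(0,\rho)\to Z_n$ with $|R_n(x)-x|\le Cd_{Z_n}(x)$.

\begin{lem}\label{field}
Let $d\le3$, let $A\subset\R^d$ be controlled, and let $\varnothing\neq Q\subset A$ be compact. Suppose that there is $C>0$ such that $Z(\vf)\in\mathcal Z_C$ for all $\vf\in\K=\K(A,Q)$. Then $\K$ admits an escaping field.
\end{lem}

\begin{proof}
Let $\vf\in\K$ and $Z:=Z(\vf)$. Take $Z_n$ and $R_n$ from the definition of $\mathcal Z_C$, with $\rho$ as large as needed. For $p,q\in Z$, a subsequence of the images under $R_n$ of the segment $[p,q]$ converges in the Hausdorff metric. The limit is a compact connected subset of $Z$ which contains $p$ and $q$ and has diameter at most $(C+1)|p-q|$. In particular, $Z$ is connected.

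Let $d=3$ and choose $e$ as in (b). Let $\pi$ be the orthogonal projection onto the plane $e^\perp$, and put $P:=Z\cap e^\perp$. Then $Z=\pi^{-1}(P)$. Projecting the connected sets just found, we see that $P$ satisfies (P1) with the constant $C+1$.

Suppose that $e^\perp\setminus P$ has a bounded component $\Omega$, and let $x\in\Omega$. On $\partial\Omega\subset P$, the maps $\pi\circ R_n$ converge uniformly to the identity. By degree theory, $x\in\pi(R_n(\Omega))$ for large $n$. But $d_P\circ\pi\circ R_n=d_Z\circ R_n\to0$ uniformly on $\Omega$, while $d_P(x)>0$. This contradiction shows that $P\in\cP_{C+1}$, where $e^\perp$ is identified isometrically with $\C$. Define
\[
\nu(\vf):=v_P(0)\in e^\perp.
\]
By Proposition \ref{plane}(i), this does not depend on the identification. It does not depend on $e$ either. Indeed, if there are two independent choices of $e$, then $Z$ is a connected union of parallel planes. The component of $\R^3\setminus Z$ containing $0$ is then a half-space, and by Proposition \ref{plane}(iv) each choice gives its inner normal.

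Let $\vf^n\to\vf$ in $\K$, with the corresponding vectors $e_n$ and sets $P_n$. Passing to a subsequence, assume that $e_n\to e$. Then $e$ satisfies (b) for $\vf$; let $P$ be the corresponding planar set. Choose rotations $T_n\to\id$ with $T_ne_n=e$. By Lemma \ref{zero}, $T_nP_n\to P$ in $e^\perp$. So $\nu(\vf^n)\to\nu(\vf)$ by Proposition \ref{plane}(i) and (iii), and $\nu$ is continuous.

By Proposition \ref{plane}(i), $\nu(\vf_y)=v_P(\pi(y))$ for $y\notin Z$. So a trajectory $\gamma$ of $\vf$ stays in $e^\perp$ and follows the integral curve of $v_P$ from $0$, with speed $\vf\circ\gamma\ge d_P\circ\gamma$. By Proposition \ref{plane}(ii), this speed is bounded away from zero. Hence $\gamma$ runs through the whole curve, and $\vf\circ\gamma\to\infty$.

If $d=2$, then $Z$ is a connected union of parallel lines. The component of $\R^2\setminus Z$ containing $0$ is a half-plane, and its inner normal defines an escaping field. If $d=1$, then $\K=\varnothing$, since a constant $\vf\in\X$ has no zeros.
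\end{proof}

We can now prove the main result.

\begin{thm}\label{char}
Let $d\le3$ and let $\varnothing\ne A\subset\R^d$ be closed. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is locally WDC.
\item[(ii)] $A$ is controlled and linearly locally contractible.
\end{enumerate}
If $A$ is compact, then it is WDC if and only if (ii) holds.
\end{thm}

\begin{proof}
The necessity of (ii) is Corollary \ref{necessary}. Assume (ii) and let $\varnothing\neq Q\subset A$ be compact. By Lemma \ref{llc} and compactness, there are $C,\delta>0$ such that for each $p\in Q$ some continuous $R:U(p,\delta)\to A$ satisfies \eqref{retr}. Inequality \eqref{retr} is invariant under similarities. So Lemma \ref{zero} shows that $Z(\vf)\in\mathcal Z_C$ for all $\vf\in\K(A,Q)$. By Lemma \ref{field}, $\K(A,Q)$ admits an escaping field. Corollary \ref{critA} completes the proof.
\end{proof}

\section{Properties of controlled sets and images of WDC sets}

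We start with the measurability problem. For $d=2$, the following theorem improves the bound $F_{\sigma\delta\sigma}$ from \cite{PZ2}.

\begin{thm}\label{borel}
For $d\le3$, the nonempty compact WDC sets form an $F_\sigma$ subset of the space of nonempty compact subsets of $\R^d$ with the Hausdorff metric.
\end{thm}

\begin{proof}
Let $\mathcal W_m$ consist of the nonempty compact sets $A$ with the following two properties: \eqref{ctrl} holds with an $m$-Lipschitz convex $\Phi$, and for each $p\in A$ some continuous $R:U(p,1/m)\to A$ satisfies \eqref{retr} with $C=m$. Inequality \eqref{ctrl} involves $\Phi$ only on the convex hull of $A$. So, by Corollary \ref{necessary} and Lemma \ref{llc}, each nonempty compact WDC set lies in some $\mathcal W_m$. It remains to show that the closure of $\mathcal W_m$ consists of WDC sets.

Let $A_k\in\mathcal W_m$ converge to $A$. The corresponding functions $\Phi_k-\Phi_k(0)$ have a convergent subsequence, so $A$ is controlled. Let $\vf=\lim f_{x_n}\in\K(A,A)$ as in (a). Choose $k_n$ such that the Hausdorff distance between $A_{k_n}$ and $A$ is at most $f(x_n)/n$. By Lemma \ref{zero},
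\[
(A_{k_n}-x_n)/f(x_n)\to Z(\vf),
\]
and hence $Z(\vf)\in\mathcal Z_m$. So $A$ is WDC by Lemma \ref{field} and Corollary \ref{critA}.
\end{proof}

We call closed sets $A\subset\R^n$ and $A^*\subset\R^d$ \emph{DC isomorphic} if there are locally DC mappings $F$ and $F^*$, defined on open neighbourhoods of $A$ and $A^*$, which restrict to mutually inverse bijections between $A$ and $A^*$. By \cite[Theorem 5.2]{VZ}, this covers closed images under locally bilipschitz, locally DC bijections between open subsets of $\R^d$. These are the maps considered for $\D_2$ in \cite[Theorem 5.11]{PZ3}.

\begin{thm}\label{image}
Let $A\subset\R^n$ and $A^*\subset\R^d$ be nonempty, closed and DC isomorphic.
\begin{enumerate}
\item[(i)] If $A$ is controlled, or linearly locally contractible, then $A^*$ has the same property.
\item[(ii)] If $d\le3$ and $A$ is locally WDC, then $A^*$ is locally WDC. If moreover $A^*$ is compact, then it is WDC.
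\end{enumerate}
\end{thm}

\begin{proof}
The map $F:A\to A^*$ is a locally bilipschitz homeomorphism, so it preserves linear local contractibility. Let $A$ be controlled and take $f$ as in Theorem \ref{gauge}(iii). Fix $p\in A^*$ and let $L$ be a Lipschitz constant of $F$ near $F^*(p)$. For $y$ near $p$, put
\[
f^*(y):=|y-F(F^*(y))|+Lf(F^*(y)).
\]
This function is locally DC and vanishes on $A^*$. If $a\in A$ is nearest to $F^*(y)$, then $d_{A^*}(y)\le|y-F(a)|\le f^*(y)$. So $A^*$ is controlled by Theorem \ref{gauge}. Part (ii) follows from (i), Corollary \ref{necessary} and Theorem \ref{char}.
\end{proof}

\begin{cor}
If a compact set $\varnothing\neq A\subset\R^3$ is a retract of an open neighbourhood under a locally DC mapping $R$, then $A$ is WDC.
\end{cor}

\begin{proof}
The function $|R(x)-x|$ satisfies condition (iv) of Theorem \ref{gauge}. Since $R$ is locally Lipschitz and fixes $A$, inequality \eqref{retr} holds locally. Now use Theorem \ref{char}.
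\end{proof}

The next result applies, in particular, to all nonempty sets in $\D_d$. For $\D_2$, its last two assertions are due to Pokorn\'y and Zaj\'\i\v cek \cite[Theorem 4.20 and Proposition 5.6]{PZ3}.

\begin{prop}
Let $A\subset\R^d$ be controlled, $a\in A$ and $0<\ep<1$. Then each $b\in A$ close enough to $a$ can be joined to $a$ by a curve in $A\cap B(a,|b-a|)$ of length at most $\frac{1+\ep}{1-\ep}|b-a|$. Consequently, $A$ is locally pathwise connected and its components form a discrete system. Moreover, any two points of one component are joined by a rectifiable curve in $A$.
\end{prop}

\begin{proof}
Assume that $a=0$ and take $f$ as in Theorem \ref{gauge}(iii). By Lemma \ref{euler} there is $r>0$ such that $|f(x)-\langle\xi,x\rangle|\le\ep|x|$ for $|x|\le r$ and $\xi\in\partial f(x)$. Let $b\in A\cap B(0,r)$. The function $w(s):=f(sb)/s$ satisfies $w(1)=0$ and $|w'(s)|\le\ep|b|/s$ a.e.\ in $(0,1)$. Therefore
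\[
d_A(sb)\le\ep|b|\,s\log(1/s)\le\ep(1-s)|b|,\qquad 0<s\le1.
\]
So, if $0<\delta\le|b|$, there is $b'\in A$ with $|b'-b|\le(1+\ep)\delta$ and $|b'|\le|b|-(1-\ep)\delta$. Repeat this step until a point of $U(0,\delta)$ is reached, and then add the point $0$. We obtain a polygonal line in $B(0,|b|)$ which stays within $2\delta$ of $A$ and has length at most $\frac{1+\ep}{1-\ep}|b|+\delta$. Letting $\delta\to0$, we get the required curve by the Arzel\`a--Ascoli theorem. The remaining assertions follow at once.
\end{proof}

Finally, we show that Theorems \ref{char} and \ref{image}(ii) fail for $d\ge4$. The idea of placing a knot in a thin part of a surface germ is known from the Lipschitz geometry of singularities \cite{BG}.

\begin{example}\label{knot}
For each $d\ge4$ there is a compact set $A\subset\R^d$ which is DC isomorphic to a cube, and so is controlled and linearly locally contractible, but is not locally WDC.

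Let $\kappa:\R\to\R^3$ be a piecewise affine embedding with $\kappa(t)=(t,0,0)$ for $|t|\ge1$, whose image $T$ is a long trefoil knot. Extend $\kappa^{-1}$ to a piecewise affine function $\lambda$ on $\R^3$ with $\lambda(y)=y_1$ outside a compact set. For $w>0$ put
\[
\kappa^*(w,t):=w\kappa(t/w),\qquad\lambda^*(w,y):=w\lambda(y/w),
\]
and for $w\le0$ put $\kappa^*(w,t):=(t,0,0)$ and $\lambda^*(w,y):=y_1$. These maps are continuous selections of finitely many linear maps, so they are DC. For $s,t\in\R$, $y\in\R^3$ and $z\in\R^{d-4}$, define
\[
F(s,t,z):=(s,\kappa^*(s^2,t),z),\qquad F^*(s,y,z):=(s,\lambda^*(s^2,y),z).
\]
Then $F$ and $F^*$ are DC and $F^*\circ F=\id$. So $A:=F([-1,1]^{d-2})$ is DC isomorphic to a cube. A point $(s,y,z)$ near the origin with $s\ne0$ belongs to $A$ if and only if $\Pi(s,y,z):=y/s^2$ belongs to $T$.

Suppose that $A$ is locally WDC. Take $u$, $V$, $c$ and $L$ from Proposition \ref{known}(ii) for $p=0$. Choose $\rho>0$ such that $T$ lies in the solid cylinder $Y:=\{y:y_2^2+y_3^2\le\rho^2\}$; then $d_T\le2\rho$ on $Y$. Fix $M>4\rho L/c$. Let $\alpha$ be a continuous map of a wedge of two circles into $\R^3\setminus T$ whose image in the fundamental group is not abelian.

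For small $s>0$, move the map $(s,s^2\alpha,0)$ by the flow of $V$ for the time $Ms^2$. This homotopy avoids $A$ and stays within $O(s^2)$ of $(s,0,0)$. Its composition with $\Pi$ is therefore a homotopy of $\alpha$ in $\R^3\setminus T$. Each point $x=(s',y,z)$ of the final map satisfies
\[
d_A(x)\ge u(x)/L\ge cMs^2/L>4\rho s^2.
\]
If $\Pi(x)$ were in $Y$, we would have $d_A(x)\le2\rho(s')^2\le4\rho s^2$. So $\alpha$ is homotopic in $\R^3\setminus T$ to a map into $\R^3\setminus Y$. The fundamental group of $\R^3\setminus Y$ is $\mathbb Z$, which contradicts the choice of $\alpha$.
\end{example}

\end{document}
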